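# A short proof of the limit theorems for random strict partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Śniady proved a law of large numbers and a central limit theorem for the random strict partitions attached to spin representations whose characters approximately factorize. We derive both directly from Schur's character formula. Adding a cycle to a character amounts to shifting the power sums and taking a residue. A degree count in this recursion bounds all cumulants of irreducible characters, and one identity of power series then gives the Gaussian limit. The proof needs slightly weaker hypotheses, and it corrects the centring in the original statement about shapes.

## 1. The theorem

Throughout, $k,l,k_1,k_2,\dots$ are odd positive integers, and $\pi,\rho$ are partitions into odd parts. We write $\ell(\pi)$ for the number of parts, $\|\pi\|=|\pi|-\ell(\pi)$, and $x^{\downarrow j}=x(x-1)\cdots(x-j+1)$. Limits of power series are taken coefficientwise. "Every $L^q$" means every $q<\infty$.

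### Characters

Let $\phi^\xi$ be an irreducible spin character of the symmetric group labelled by a strict partition $\xi$ of $n\ge1$. For $|\pi|\le n$ put
$$\chi_\pi(\xi)=\phi^\xi(\pi\cup1^{n-|\pi|})/\phi^\xi(1^n).$$
A spin representation $V$ defines a random $\xi$: choose an irreducible summand with probability proportional to its dimension. Then $\mathbb E\chi_\pi$ is the character ratio of $V$. We use nothing else about $V$, so for each $n$ let $\xi$ be any random strict partition of $n$.

Form the series
$$M(t)=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\dots,k_m\ge3}\chi_{k_1,\dots,k_m}\,t_{k_1}\cdots t_{k_m}.$$
Each coefficient is defined once $n$ is large enough. Let $\kappa_{k_1,\dots,k_m}$ and $\bar\kappa_{k_1,\dots,k_m}$ be the derivatives $\partial_{t_{k_1}}\cdots\partial_{t_{k_m}}$ at $t=0$ of $\log M$ and of $\log\mathbb EM$, respectively. Thus $\kappa$ is random, and $\bar\kappa$ is the cumulant of the character of $V$ used in [MS].

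Our hypotheses, for all odd indices at least $3$, are
$$r^{(n)}_{k+1}:=n^{(k-1)/2}\,\mathbb E\chi_k\to r_{k+1},\qquad \sup_k|r_{k+1}|^{1/k}<\infty,\tag{H1}$$
$$n^{(k_1+\dots+k_m)/2}\,\bar\kappa_{k_1,\dots,k_m}\to\begin{cases}b_{k_1k_2}&\text{if }m=2,\\0&\text{if }m\ge3.\end{cases}\tag{H2}$$
Set $r_2^{(n)}=r_2=1$ and $r_3=r_5=\dots=0$. The hypotheses of [MS] are the same, except that their approximate factorization property also requires the left side of (H2) to be $O(n^{1-m/2})$.

### Shapes

A *continual diagram* is a 1-Lipschitz function $\omega$ with $\omega(x)=|x|$ for large $|x|$. Its free cumulants $R_2,R_3,\dots$ are defined by
$$S_j=(j-1)\int_{\mathbb R} x^{j-2}\,\frac{\omega(x)-|x|}2\,dx,\qquad H(z)=z\exp\Big(-\sum_{j\ge2}S_jz^{-j}\Big),\qquad R_{j+1}=-\frac1j[z^{-1}]H(z)^j.\tag{1}$$
By Lagrange inversion, the last formula says that $H\big(u^{-1}+\sum_jR_ju^{j-1}\big)=1/u$.

The even profile of the shifted diagram $\xi$, and the profile of its double $D(\xi)$, are
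$$\omega_\xi(x)=|x|+2\sigma_\xi(x),\qquad \omega_{D(\xi)}(x)=|x|+2\sigma_\xi(x-\tfrac12),\qquad \sigma_\xi=\sum_i\mathbf 1_{[-\xi_i,\xi_i]}*\mathbf 1_{[-\frac12,\frac12]}.\tag{2}$$
Here row $i$ and its mirror image contribute the $i$-th trapezoid. Put $\omega_n(x)=\omega_\xi(\sqrt{2n}\,x)/\sqrt{2n}$, and define $\omega_n^D$ from $\omega_{D(\xi)}$ in the same way.

**Theorem.** *Assume* (H1) *and* (H2).

**(a)** *There is a unique continual diagram $\Omega$ with free cumulants $r_j$, and $\|\omega_n-\Omega\|_\infty\to0$ in probability.*

**(b)** *The variables $Y_k=n^{k/2}(\chi_k-\mathbb E\chi_k)$, $k\ge3$, converge jointly, in law and in moments, to a centred Gaussian family. Its covariance is $b_{kl}-c_{kl}$, where*
$$c_{kl}=kl\Big(r_{k+1}r_{l+1}+[u^kv^l]\log\Big(1-\sum_{i,j\ge1}r_{i+j}u^iv^j\Big)\Big).\tag{3}$$

**(c)** *Let $I_m(\omega)=\int_0^\infty x^{2m}(\omega(x)-\Omega(x))\,dx$ for $m\ge1$. The variables $\sqrt n\,(I_m(\omega_n)-\mathbb EI_m(\omega_n))$ converge jointly in law to a centred Gaussian family. The same holds, with the same limit, for $\omega_n^D$.*

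**(d)** *We have $\sqrt n\,\mathbb EI_m(\omega_n)\to0$ for all $m$ if and only if $r^{(n)}_{k+1}-r_{k+1}=o(n^{-1/2})$ for all $k$. In all cases,*
$$\sqrt n\,\big(I_m(\omega^D_n)-I_m(\omega_n)\big)\to\beta_m:=\frac m{\sqrt2}\int_0^\infty x^{2m-1}(\Omega(x)-x)\,dx>0\quad\text{in }L^1.$$

### Comparison with the printed statement

Parts (a)–(c) are the main results of [MS], Theorems 2.5 and 2.6, together with the covariance from their Theorem 5.1. Two corrections are needed.

First, those theorems print the scale $1/\sqrt n$, whereas $R_2(\Omega)=1$ forces $1/\sqrt{2n}$. The two scales differ by a fixed dilation, which affects no convergence statement.

Second, Theorem 2.6(2) asserts a centred Gaussian limit for $\sqrt n\,I_m(\omega_n^D)$ without subtracting its mean. This is false as printed, as two examples from [MS] show. In both, all $\bar\kappa$ of order at least two vanish.

* For the spin regular representation, $r^{(n)}=r$. By (d), the limit has mean $\beta_m\ne0$.
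* For the spin Schur–Weyl representation, $\mathbb E\chi_\pi=(\sqrt2\,d)^{-\|\pi\|}$. Taking $d=\lceil n^{2/3}\rceil$ gives $r_4=0$ and $\sqrt n\,r_4^{(n)}\to\infty$. By (11) below and (d), $\sqrt n\,I_1(\omega_n^D)$ is not even tight.

Part (c) is the Gaussian limit under the full original hypotheses, and (d) says exactly when $\omega_n$ may be centred at $\Omega$.

### Previous proofs and what is new

For ordinary representations, the law of large numbers is due to Biane [B], and the central limit theorem to Śniady [Ś], extending Kerov's theorem (see [IO]). The spin Plancherel case was treated by Ivanov [I1, I2] and De Stavola [DeS]. Hora [H, Theorem 1.3] reproved and extended the law of large numbers using spin Jucys–Murphy elements.

The only proof of the general spin central limit theorem that I know is the one in [MS]. It has three layers:

1. Śniady's degree bound for cumulants of ordinary characters [Ś, Theorem 15].
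2. Its transfer to spin characters through the doubling formulas of [MS2].
3. The equivalence of estimates for three kinds of cumulants, using Brillinger's formula and following [Ś].

For uniform convergence of shapes, [MS] refers to a further argument in [DŚ].

The proof below uses none of these. Lemma 1 and the short induction in Lemma 2 replace the first two layers. Identity (10) replaces the third. The only input from representation theory is Schur's formula (4).

The new steps are the cumulant recursion (8) and the deduction of the Gaussian limit from it. Lemma 1 has predecessors. Its polynomiality assertion and its one-cycle case are Ivanov's [I1; I2, Proposition 3.3], and the link with free cumulants appears in [M]. Rattan and Śniady [RŚ] obtained a residue formula for ordinary characters by a similar induction, and suggested that it might simplify cumulant calculations. Related operator and generating-function methods for ordinary partitions appear in [BG, R, G]. None of these results is assumed here.

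## 2. Adding one cycle

Let $N$ be even, $p_j(u)=\sum_{i\le N}u_i^j$, and $p_\rho=\prod_ip_{\rho_i}$. Schur's Pfaffian identity is
$$\Pi(u):=\prod_{i<j\le N}\frac{u_i-u_j}{u_i+u_j}=\operatorname{Pf}\Big(\frac{u_i-u_j}{u_i+u_j}\Big)_{i,j\le N}.$$
We expand $\Pi$ in the region $|u_1|>\dots>|u_N|$. After appending at most one zero, a strict partition $\xi$ lies in
$$\Lambda_N=\{x\in\mathbb Z^N:x_1>\dots>x_N\ge0\}$$
for some even $N$. Schur's character formula states that, for $|\rho|=|\xi|$,
$$\phi^\xi(\rho)=\gamma_\xi\,2^{\ell(\rho)/2}\,[u^\xi]\,p_\rho(u)\Pi(u),\tag{4}$$
where $\gamma_\xi>0$ does not depend on $\rho$. This is the coefficient of $p_\rho$ in the generating function defining Schur's $Q_\xi$; see [Sch], [Mac, III.8] and [St, Theorem 7.1].

Let $\Gamma=\mathbb R[p_1,p_3,\dots]$; from now on $p_j$ occurs only with $j$ odd. We regard elements of $\Gamma$ as functions on strict partitions. They are determined by their values, since $\Lambda_N$ is Zariski dense in $\mathbb R^N$. Put
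$$\mathrm{Ch}_\pi(\xi)=2^{\|\pi\|/2}\,n^{\downarrow|\pi|}\,\chi_\pi(\xi),$$
with value $0$ when $n<|\pi|$. Define two Laurent series in $z^{-1}$ over $\Gamma$:
$$E(z)=\prod_i\frac{z+\xi_i}{z-\xi_i}=\exp\sum_j\frac{2p_j}{jz^j},\qquad \Phi_k(z)=-\frac{2z-k}{4k}\,(z-1)^{\downarrow(k-1)}\,\frac{E(z)}{E(z-k)}.$$
Finally, define a ring homomorphism $\tau_k:\Gamma\to\Gamma[z]$ and a $\Gamma$-linear map $L_k:\Gamma[z]\to\Gamma$ by
$$\tau_kp_j=p_j+(z-k)^j-z^j,\qquad L_kP=[z^{-1}]\,\Phi_kP.$$

**Lemma 1.** *Each $\mathrm{Ch}_\pi$ belongs to $\Gamma$, and*
$$\mathrm{Ch}_{k\cup\pi}=L_k\tau_k\mathrm{Ch}_\pi.\tag{5}$$

*Proof.* For $x\in\Lambda_N$ let
$$G_\pi(x)=x_1!\cdots x_N!\,[u^x]\,p_\pi(u)\,e^{p_1(u)}\,\Pi(u).$$
By (4) and homogeneity, $\mathrm{Ch}_\pi=G_\pi/G_\varnothing$.

We first check that this is a rational function of $x$ without poles on $\Lambda_N$. For $N=2$,
$$G_\varnothing(a,b)=\frac{a!\,b!}{(a+b)!}\,[u^av^b]\,(u-v)(u+v)^{a+b-1}=\frac{a-b}{a+b}.$$
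For $\pi\ne\varnothing$, the function $G_\pi(a,b)$ is a polynomial, because $u+v$ divides $p_\pi(u,v)$ and $a!\,[u^a]u^ie^u=a^{\downarrow i}$. For general $N$, expand the Pfaffian over pairings, and write each factor $p_k(u)$ as a sum over the pairs. This expresses $G_\pi$ as a signed sum of products of the two-variable functions. In particular $G_\varnothing(x)=\Pi(x)\neq0$, and the claim follows.

Now $\mathrm{Ch}_\varnothing=1$. Assume inductively that $\mathrm{Ch}_\pi\in\Gamma$. By rationality it suffices to prove (5) on the Zariski dense set of $x\in\Lambda_N$ for which $x_N$ and all the gaps $x_i-x_{i+1}$ exceed $k$. There, multiplying by $p_k(u)$ in the definition of $G_\pi$ gives
$$\mathrm{Ch}_{k\cup\pi}(x)=\sum_ix_i^{\downarrow k}\,\frac{\Pi(x-ke_i)}{\Pi(x)}\,\mathrm{Ch}_\pi(x-ke_i).\tag{6}$$

Evaluate the power sums at $x$ and consider $f(z)=\Phi_k\,\tau_k\mathrm{Ch}_\pi$. Since
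$$\frac{E(z)}{E(z-k)}=\prod_j\frac{(z+x_j)(z-k-x_j)}{(z-x_j)(z-k+x_j)},$$
the function $f$ is rational, with at most simple poles at the points $x_i$ and $k-x_i$.

At $z=x_i$, the factor $j=i$ has residue $-2kx_i/(2x_i-k)$. The other factors multiply to $\Pi(x-ke_i)/\Pi(x)$, and $\tau_k\mathrm{Ch}_\pi$ takes the value $\mathrm{Ch}_\pi(x-ke_i)$. So the residue of $f$ at $x_i$ is half the $i$-th term of (6).

The substitution $z\mapsto k-z$ fixes $E(z)/E(z-k)$, $(z-1)^{\downarrow(k-1)}$ and each $\tau_kp_j$, and it negates $2z-k$. Thus $f(k-z)=-f(z)$, so the residues at $x_i$ and $k-x_i$ are equal. Hence (6) is the sum of all finite residues of $f$, which is $[z^{-1}]f$. ∎

## 3. Counting degrees

Set $\deg p_j=j+1$ and $\deg z=1$, and let $\delta_k=\tau_k-\mathrm{id}$. In analogy with (1), put
$$\mathcal H(z)=z\exp\Big(-\sum_j2p_jz^{-j-1}\Big),\qquad\mathcal R_{k+1}=-\frac1k[z^{-1}]\mathcal H^k.$$
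The element $\mathcal R_{k+1}$ is homogeneous of degree $k+1$, and equals $2p_k$ plus a polynomial in earlier power sums. So $\mathcal R_2,\mathcal R_4,\dots$ freely generate the graded algebra $\Gamma$.

The proof rests on two observations.

**(A) $L_k$ raises degree by at most $k+1$.** Indeed, $z^{-j}-(z-k)^{-j}=-jkz^{-j-1}+\cdots$, so
$$\Phi_k=-\frac1{2k}\mathcal H^k+(\text{terms of degree}<k).$$

**(B) $\delta_k$ lowers degree by at least $2$.** Indeed, $p_j$ has degree $j+1$, while its increment $(z-k)^j-z^j$ has degree $j-1$.

By (5), $\mathrm{Ch}_k=L_k1$ and $\mathrm{Ch}_{k\cup\pi}=\mathrm{Ch}_k\mathrm{Ch}_\pi+L_k\delta_k\mathrm{Ch}_\pi$. Hence (A) and (B) give
$$\mathrm{Ch}_\pi=\prod_i\tfrac12\mathcal R_{\pi_i+1}+(\text{terms of lower degree}).\tag{7}$$

To treat character ratios, let $\mathcal A$ be the ring of fractions $F/g$ with $F\in\Gamma$ and $0\ne g\in\mathbb R[p_1]$. Set $\deg(F/g)=\deg F-\deg g$. Since $\tau_kp_1=p_1-k$, the map $\tau_k$ extends to $\mathcal A\to\mathcal A[z]$. We extend $L_k$ by $\mathcal A$-linearity. Then (A) persists, and so does (B), because
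$$\delta_k(F/g)=\frac{g\,\delta_kF-F\,\delta_kg}{g\,\tau_kg}.$$
The ring $\mathcal A$ contains $\chi_\pi=2^{-\|\pi\|/2}\mathrm{Ch}_\pi/p_1^{\downarrow|\pi|}$, and hence every $\kappa_{k_1,\dots,k_m}$.

**Lemma 2.** $\deg\kappa_{k_1,\dots,k_m}\le2-m-(k_1+\dots+k_m)$.

*Proof.* Let $\tilde L_k=2^{-(k-1)/2}L_k/p_1^{\downarrow k}$. This map is $\mathcal A$-linear, and $\deg\tilde L_kP\le\deg P+1-k$ by (A). Since $p_1^{\downarrow(k+|\pi|)}=p_1^{\downarrow k}\,\tau_k(p_1^{\downarrow|\pi|})$, equation (5) becomes $\chi_{k\cup\pi}=\tilde L_k\tau_k\chi_\pi$. In other words, $\partial M/\partial t_k=\tilde L_k\tau_kM$. Dividing by $M$ and writing $K=\log M$, we get
$$\boxed{\ \frac{\partial K}{\partial t_k}=\tilde L_k\exp(\delta_kK).\ }\tag{8}$$

Give $t_k$ degree $k+1$. The lemma says that every term of $K$ has degree at most $2$. Suppose this holds for the terms of order at most $m$ in $t$; it does for $m=0$, since $K(0)=0$. By (B), up to order $m$ the terms of $\delta_kK$ have degree at most $0$, and hence so do those of $\exp(\delta_kK)$. By (8), up to order $m+1$ the terms of $t_k\,\partial K/\partial t_k$ have degree at most $(k+1)+(1-k)=2$. This holds for every $k$, which completes the induction. ∎

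## 4. Concentration

Let $\theta=(\theta_1,\theta_3,\dots)$ be the unique values of $p_1,p_3,\dots$ at which $\mathcal R_{k+1}=r_{k+1}$ for all $k$.

**Lemma 3.** *Let $F\in\Gamma$ have degree at most $d$, and let $F_d$ be its homogeneous part of degree $d$. Then $(2n)^{-d/2}F\to F_d(\theta)$ in every $L^q$. Consequently, if $F\in\mathcal A$ has degree at most $d$, then $n^{-d/2}F$ converges to a constant in every $L^q$.*

*Proof.* Replace $t_k$ by $n^{(k-1)/2}t_k$ in $\log\mathbb EM$. By (H1) and (H2), the result tends to $\sum_kr_{k+1}t_k$. Exponentiating gives
$$n^{\|\pi\|/2}\,\mathbb E\chi_\pi\to\prod_ir_{\pi_i+1}.\tag{9}$$
Parts equal to $1$ may be included, since they change neither side.

By (7), this says that $(2n)^{-d/2}\mathbb EF\to F_d(\theta)$ whenever $F$ is some $\mathrm{Ch}_\pi$ of degree at most $d$. Again by (7), these functions span all elements of $\Gamma$ of degree at most $d$, so the convergence of means holds for all such elements.

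Applying it to the powers of $F$, we see that all moments of $(2n)^{-d/2}F$ converge to those of the constant $F_d(\theta)$. Thus all even moments of the difference tend to $0$. The last assertion follows because a denominator $g(p_1)=g(n)$ is deterministic. ∎

## 5. Gaussian fluctuations of characters

By Lemmas 2 and 3, in every $L^q$,
$$n^{(k_1+\dots+k_m)/2}\,\kappa_{k_1,\dots,k_m}\to\begin{cases}c_{k_1k_2}&\text{if }m=2,\\0&\text{if }m\ge3,\end{cases}$$
for some constants $c_{kl}$. Their value (3) is not needed for the Gaussian limit, and is computed in Section 7.

Fix real numbers $a_3,a_5,\dots$, finitely many of them nonzero. Put
$$Y=\sum a_kY_k,\qquad b=\sum a_ka_lb_{kl},\qquad c=\sum a_ka_lc_{kl}.$$
Substitute $t_k=s\,a_kn^{k/2}$, and write $\log M=\sum K_ms^m$ and $\log\mathbb EM=\sum\bar K_ms^m$. Then $Y=K_1-\bar K_1$. Moreover,
$$U(s):=\exp\sum_{m\ge2}K_ms^m=1+U_2s^2+U_3s^3+\cdots$$
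tends to $e^{cs^2/2}$, with each coefficient converging in every $L^q$. Multiplying $\mathbb EM$ by $e^{-s\bar K_1}$ and using (H2), we obtain
$$\boxed{\ \mathbb E\big[e^{sY}U(s)\big]=\exp\sum_{m\ge2}\bar K_ms^m\longrightarrow e^{bs^2/2}.\ }\tag{10}$$

The coefficient of $s^m$ on the left is
$$\frac{\mathbb EY^m}{m!}+\sum_{j=2}^m\frac{\mathbb E[Y^{m-j}U_j]}{(m-j)!}.$$
It is bounded in $n$, and Hölder's inequality gives $|\mathbb E[Y^{m-j}U_j]|\le\|Y\|_m^{m-j}\|U_j\|_{m/j}$. For even $m$ it follows that
$$\|Y\|_m^m\le C_m(1+\|Y\|_m)^{m-2}.$$
So $Y$ is bounded in every $L^q$.

By Cauchy–Schwarz, we may therefore replace each $U_j$ in (10) by its limit, with error $o(1)$. This gives
$$\mathbb Ee^{sY}\to e^{(b-c)s^2/2}$$
coefficientwise. In particular $b-c=\lim\mathbb EY^2\ge0$, and the moments of $Y$ converge to those of $N(0,b-c)$. The method of moments and the Cramér–Wold device give joint convergence in law. Polarization gives convergence of the mixed moments. This proves (b), apart from formula (3). ∎

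## 6. Shapes

**Proof of (a).** Put $s_{k+1}=2\theta_k$ and $s_3=s_5=\dots=0$, and let $H_\theta$ be $\mathcal H$ evaluated at $\theta$. This series is odd in $z$, so by the choice of $\theta$ the values $S_j=s_j$ correspond under (1) to $R_j=r_j$.

By (H1), the series
$$J(u)=u^{-1}+\sum_jr_ju^{j-1}$$
converges for small $u\ne0$. Since $H_\theta(J(u))=1/u$, the inverse function theorem shows that $H_\theta(z)/z$ is analytic at infinity, where it equals $1$. Taking its logarithm gives $|s_j|\le C^j$ for some $C$.

By (2), $S_j(\omega_\xi)=0$ for odd $j$, and
$$S_{k+1}(\omega_\xi)=\sum_i\int_{-1/2}^{1/2}\big((y+\xi_i)^k-(y-\xi_i)^k\big)\,dy.$$
This is $2p_k$ plus a linear combination of earlier odd power sums. Hence Lemma 3 gives
$$S_j(\omega_n)=(2n)^{-j/2}S_j(\omega_\xi)\to s_j\quad\text{in every }L^q.$$
Thus $\sigma_n=(\omega_n-|x|)/2$ is a random 1-Lipschitz probability density whose $j$-th moment tends in probability to $s_{j+2}/(j+1)$.

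The rest is a standard compactness argument (compare [IO]). Consider first a deterministic sequence $f_n$ of 1-Lipschitz probability densities with these limiting moments. The graph of $f_n$ lies above a triangle of height $f_n(x)$ and area $f_n(x)^2$ centred at $x$. So $f_n\le1$, and for $|x|>1$,
$$f_n(x)^2\le\int_{x-1}^{x+1}f_n\le(|x|-1)^{-2}\int y^2f_n(y)\,dy.$$
By Arzelà–Ascoli, $(f_n)$ is relatively compact in the supremum norm on $\mathbb R$. Every limit point has moments $s_{j+2}/(j+1)$, since the higher moments control the tails. These moments grow at most geometrically, so the limit point has compact support. It is then determined by its moments, by the Weierstrass theorem. Hence $f_n$ converges uniformly to an even, compactly supported density $\sigma$ that depends only on $(s_j)$.

Now realize the $\sigma_n$ on one probability space. Every subsequence has a further subsequence along which all moments converge almost surely. Along it, $\sigma_n\to\sigma$ uniformly almost surely. Therefore $\omega_n\to\Omega:=|x|+2\sigma$ uniformly in probability.

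The function $\Omega$ is 1-Lipschitz as a limit of such functions, so it is a continual diagram. It satisfies $S_j(\Omega)=s_j$, or equivalently $R_j(\Omega)=r_j$, and these values determine it. ∎

**Proof of (c) and (d).** All error terms in this proof hold in every $L^q$. Let $P_m$ be the polynomial such that
$$2p_{2m+1}=P_m(\mathcal R_2,\mathcal R_4,\dots,\mathcal R_{2m+2}).$$
It is its last variable plus a polynomial in the earlier ones, and $S_{2m+2}(\Omega)=P_m(r)$.

By (7), $S_{2m+2}(\omega_\xi)$ equals $P_m(2\mathrm{Ch}_1,\dots,2\mathrm{Ch}_{2m+1})$ plus an element of $\Gamma$ of lower degree. That degree is at most $2m$, since all degrees in $\Gamma$ are even. Also, with $Y_1=0$,
$$(2n)^{-(k+1)/2}\,2\mathrm{Ch}_k=\frac{n^{\downarrow k}}{n^k}\Big(r^{(n)}_{k+1}+\frac{Y_k}{\sqrt n}\Big).$$
Since $\omega_n$ and $\Omega$ are even, $(2m+1)I_m(\omega_n)=S_{2m+2}(\omega_n)-S_{2m+2}(\Omega)$. Lemma 3 and Taylor's formula now give
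$$(2m+1)\sqrt n\,I_m(\omega_n)=\sqrt n\,\big(P_m(r^{(n)})-P_m(r)\big)+\sum_k\frac{\partial P_m}{\partial r_{k+1}}(r^{(n)})\,Y_k+O(n^{-1/2}).\tag{11}$$
The first term is deterministic. The second is centred, and has a Gaussian limit jointly in $m$ by (b). This proves (c) for $\omega_n$. Taking expectations and using the triangular form of the $P_m$ proves the equivalence in (d), by induction on $m$.

Finally, put $h=1/\sqrt{8n}$ and $x_+=\max(x,0)$. By (2) and Taylor's formula,
$$\sqrt n\,\big(I_m(\omega_n^D)-I_m(\omega_n)\big)=2\sqrt n\int\big((x+h)_+^{2m}-x_+^{2m}\big)\sigma_n(x)\,dx=\sqrt2\,m\int_0^\infty x^{2m-1}\sigma_n(x)\,dx+O(n^{-1/2}).$$
The right side tends to $\beta_m$ in probability, by (a) and the bounds on the higher moments of $\sigma_n$. It is bounded in $L^2$, so it converges in $L^1$. We have $\beta_m>0$ because $\sigma$ is an even probability density. This completes (d), and gives (c) for $\omega_n^D$. ∎

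## 7. The covariance

It remains to prove (3). By (5),
$$n^{\downarrow(k+l)}\chi_{k,l}=n^{\downarrow k}n^{\downarrow l}\chi_k\chi_l+2^{1-(k+l)/2}L_k\delta_k\mathrm{Ch}_l.$$
We have $\kappa_{k,l}=\chi_{k,l}-\chi_k\chi_l$ and $n^{\downarrow k}n^{\downarrow l}/n^{\downarrow(k+l)}=1+kl/n+O(n^{-2})$. So Lemma 3 gives
$$c_{kl}=kl\,r_{k+1}r_{l+1}+2T(\theta),$$
where $T$ is the part of $L_k\delta_k\mathrm{Ch}_l$ of degree $k+l$.

In top degree, $L_k$ acts as $P\mapsto-\frac1{2k}[z^{-1}]\mathcal H^kP$, and $\delta_k$ acts as $-k\sum_jjz^{j-1}\partial/\partial p_j$. Moreover, $\partial(\frac12\mathcal R_{l+1})/\partial p_j=[w^j]\mathcal H(w)^l$. Hence
$$2T(\theta)=\sum_{j\ge1}j\,[z^{-j}]H_\theta(z)^k\,[w^j]H_\theta(w)^l=\frac1{(2\pi i)^2}\oint\!\!\oint_{|w|\gg|z|\gg1}\frac{H_\theta(z)^kH_\theta(w)^l}{(z-w)^2}\,dz\,dw.$$
The terms with even $j$ vanish because $H_\theta$ is odd.

Substitute $z=J(u)$ and $w=J(v)$. The numerator becomes $u^{-k}v^{-l}$. From
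$$J(u)-J(v)=\frac{v-u}{uv}\Big(1-\sum_{i,j\ge1}r_{i+j}u^iv^j\Big)$$
we obtain, by applying $\partial_u\partial_v\log$,
$$\frac{J'(u)J'(v)}{(J(u)-J(v))^2}=\frac1{(u-v)^2}+\partial_u\partial_v\log\Big(1-\sum_{i,j\ge1}r_{i+j}u^iv^j\Big).$$
The first term contributes nothing to the double residue, by homogeneity. The second contributes $kl\,[u^kv^l]\log\big(1-\sum r_{i+j}u^iv^j\big)$. This proves (3) and completes the proof of the theorem. ∎
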